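\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption A}

\def\E{{\mathbb E}}
\def\bE{{\mathbf E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\Law{\mathrm{Law}}
\def\TC{\mathsf{TC}}
\def\TV{d_{\mathrm{TV}}}
\def\Gap{\mathrm{Gap}}
\DeclareMathOperator*{\avg}{avg}

\title[Typical marginals beyond independence]{Typical marginals beyond independence:\\ closing the BBGKY hierarchy at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ diffusing particles, started from deterministic or suitably concentrated independent positions, whose joint drift is Lipschitz for the Euclidean norm. No symmetry, sparsity, convexity, pairwise form or weak coupling is assumed. We prove for every $r$ that a typical set of $k$ particles follows an autonomous dynamics with $r$-body forces, given explicitly by the $r$-particle marginals, up to a relative entropy of order $k(k\log n/n)^r$. For $r=1$ the logarithm is absent, so every such system propagates chaos for typical sets of $o(\sqrt n)$ particles. Larger values of $r$ describe the typical marginals of any dimension $n^{1-\varepsilon}$, and the exponent of the threshold $n^{r/(r+1)}$ is optimal for each $r$. Similar bounds hold for measures on $\R^n$ with a Poincar\'e inequality and a bounded log-Hessian, where they justify Kirkwood's superposition approximation. In the strongly log-concave case no logarithms are needed. The main tool is a dimension-free Hoeffding expansion for dependent random variables.
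\end{abstract}

\maketitle

\section{Introduction}

In a system of $n$ interacting particles, the equation for the law of $k$ of them involves the laws of larger groups. These equations form the BBGKY hierarchy. The oldest way to close it is to treat the $k$ particles as independent. Kirkwood \cite{Kirkwood} proposed instead to keep the pair correlations and to build the higher marginals out of them, and his proposal has a natural version of every order $r$. Rigorous justifications of such closures usually need a small parameter in the interaction, such as the factor $1/n$ of a mean field model.

Arnese and Lacker \cite{AL} recently showed that the first closure needs no such parameter if the $k$ coordinates are chosen at random. For a well-conditioned log-concave measure on $\R^n$, a typical $k$-dimensional marginal is within relative entropy $O(k^2/n)$ of a product measure, and this one estimate covers dense, sparse and disordered interactions. Their proof is limited to convex systems in equilibrium, whereas propagation of chaos is mainly a question about dynamics, often non-convex ones. Moreover, independence can really fail once $k$ exceeds $\sqrt n$, which leaves the marginals of dimension between $\sqrt n$ and $n$ undescribed.

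This paper addresses both points. We show that the closure of order $r$ is valid for typical sets of particles in \emph{every} Lipschitz system of diffusions, with an error of order $k^{r+1}/n^r$ up to logarithms. Approximate independence is thus the first of an infinite sequence of approximations, which hold up to $k=n^{1/2},n^{2/3},n^{3/4},\ldots$. The same is true of smooth measures on $\R^n$ which satisfy a Poincar\'e inequality.

The exponents are easy to guess. If the particles interact only within disjoint groups of size $r+1$, then a random set of $k$ particles contains about $k^{r+1}/n^r$ complete groups. Our results say that no Lipschitz system is much worse than this one. A general system, however, has no interaction graph, its influences are square-summable rather than summable, and it need not be close to any product measure. We therefore do not expand in the interaction. We expand in the \emph{observation}, with the fraction $k/n$ of observed particles as the small parameter. It turns out that a spectral gap for a single block Gibbs sampler controls this expansion to all orders.

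\section{Main results}

For a probability measure $P$ on a product of $n\ge2$ Polish spaces and $v\subset[n]=\{1,\ldots,n\}$, let $P_v$ be the marginal on the coordinates in $v$. We write $\avg_{|v|=k}$ for the average over sets of size $k$, $H$ for relative entropy, and $\TV\in[0,1]$ for total variation distance. The total correlation is $\TC(P_v)=H(P_v\,|\,\otimes_{i\in v}P_i)$. Throughout, $r\ge1$ is an integer.

\subsection{Interacting diffusions}\label{se:diffusions}

Let $P$ be the law on $C([0,T];\R^d)^n$ of the solution of
\begin{equation}\label{eq:SDE}
dX^i_t=\big(a^i(t,X^i_t)+b^i(t,X_t)\big)\,dt+dB^i_t,\qquad i\in[n],
\end{equation}
where the $B^i$ are independent Brownian motions and $X=(X^1,\ldots,X^n)$.

\begin{assumption}
The coefficients are Borel and locally bounded, and for some $L<\infty$:
\begin{enumerate}[(i)]
\item $|b(t,x)-b(t,y)|\le L|x-y|$, for the Euclidean norm of $\R^{dn}$ on both sides.
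\item Each $a^i(t,\cdot)$ is locally Lipschitz, uniformly in $t$, and $\langle x-y,a^i(t,x)-a^i(t,y)\rangle\le L|x-y|^2$.
\item The $X_0^i$ are independent, and their laws $\mu_i$ satisfy $W_2^2(\cdot,\mu_i)\le L\,H(\cdot\,|\,\mu_i)$.
\end{enumerate}
\end{assumption}

Condition (ii) allows double-well confinement, and (iii) allows any deterministic initial configuration. Let $\ell_i$ be the Lipschitz constant of $b^i$ in the variables $(x^j)_{j\ne i}$, and set
\[
\sigma^2:=\sum_{i=1}^n\ell_i^2\le L^2n.
\]

We now define the closure. In its own filtration, $X^v=(X^i)_{i\in v}$ solves an equation like \eqref{eq:SDE} with $b^i$ replaced by
\[
\beta^{i,v}_t:=\E\big[b^i(t,X_t)\,\big|\,X^v_s,\ s\le t\big].
\]
This is the path-space form of the BBGKY hierarchy \cite{Lacker}. M\"obius inversion splits this drift into many-body forces:
\[
\beta^{i,v}=\sum_{A:\,i\in A\subset v}F^{i,A},\qquad F^{i,A}:=\sum_{D:\,i\in D\subset A}(-1)^{|A\setminus D|}\beta^{i,D}.
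\]
The \emph{$r$-body closure} $P_v^{[r]}$ is the law of the system which keeps the forces of order at most $r$:
\begin{equation}\label{eq:closure}
dY^i_t=\Big(a^i(t,Y^i_t)+\sum_{A:\,i\in A\subset v,\ |A|\le r}F^{i,A}_t(Y^A)\Big)\,dt+dB^i_t,\qquad i\in v.
\end{equation}
Precisely, $P_v^{[r]}$ is defined by its Girsanov density with respect to $\otimes_{i\in v}P_i$, a measure equivalent to $P_v$. Any mass lost to explosion is placed at an additional point. The closure depends only on the marginals $P_A$ with $A\subset v$ and $|A|\le r$. It satisfies $P_v^{[1]}=\otimes_{i\in v}P_i$, and $P_v^{[r]}=P_v$ if $|v|\le r$.

\begin{theorem}\label{th:main}
Under Assumption A, there are $c,C>0$ depending only on $(r,d,L,T)$ such that
\begin{equation}\label{ineq:main}
\avg_{|v|=k}H\big(P_v\,|\,P_v^{[r]}\big)\le C\sigma^2\,\frac kn\Big(\frac{k\log n}{n}\Big)^r,\qquad 1\le k\le \frac{cn}{\log n}.
\end{equation}
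Moreover, let $\tau_k=\avg_{|v|=k}\TC(P_v)$ and $I_j=\sum_{l=2}^j(-1)^{j-l}\binom jl\tau_l$. Then the right-hand side of \eqref{ineq:main} also bounds $\big|\tau_k-\sum_{j=2}^r\binom kjI_j\big|$.
\end{theorem}

The proof is given in Section \ref{se:proof:main}. Since $\sigma^2\le L^2n$, the error vanishes whenever
\[
k=o\big((n/\log n)^{r/(r+1)}\big).
\]
In particular, typical marginals of dimension $n^{1-\varepsilon}$ are asymptotically determined, in total variation, by those of dimension $\lceil1/\varepsilon\rceil$. The second assertion is an entropy expansion of the type introduced by Nettleton and Green \cite{NG}. For $r=2$ it shows that the total correlation is carried by the pairs:
\[
\avg_{|v|=k}\TC(P_v)=\binom k2\avg_{|v|=2}\TC(P_v)+O\Big(\frac{k^3\log^2n}{n^2}\Big).
\]
For $r=1$ we can remove the logarithm.

\begin{theorem}\label{th:chaos}
Under Assumption A, there is $C$ depending only on $(d,L,T)$ such that $\TC(P)\le C\sigma^2$ and
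\[
\avg_{|v|=k}\TC(P_v)\le C\,\frac{k(k-1)}{n(n-1)}\,\TC(P),\qquad 2\le k\le n.
\]
\end{theorem}

The following examples satisfy (i) with $L$ independent of $n$.
\begin{itemize}
\item \emph{Mean field interactions.} Let $b^i(x)=V(x^i,\frac1n\sum_j\delta_{x^j})$, with $V$ Lipschitz for the Euclidean and $W_2$ distances. Then $\sigma^2=O(1)$ and $\tau_k=O(k^2/n^2)$.
\item \emph{Graphs.} Let $b^i(x)=D^{-1}\sum_{j\sim i}K(x^i,x^j)$ on any $D$-regular graph, with $K$ Lipschitz. Then $\sigma^2=O(n/D)$ and $\tau_k=O(k^2/(Dn))$.
\item \emph{Spin glasses and recurrent neural networks.} Let $b^i(x)=\psi(x^i,\sum_jJ_{ij}\varphi(x^j))$, with $\psi,\varphi$ Lipschitz and $\|J\|_{\mathrm{op}}=O(1)$. Then $\tau_k=O(k^2/n)$. This holds for each fixed matrix $J$, symmetric or not, at every temperature.
\end{itemize}

\subsection{Measures on Euclidean space}\label{se:static}

Let $\rho$ be a positive probability density on $\R^n$ with finite second moment and finite Fisher information. \emph{Kirkwood's approximation} of order $r$ to $\rho_v$ is the $r$-body Gibbs weight
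\[
\kappa_v^{[r]}:=\exp\sum_{A\subset v,\ |A|\le r}\ \sum_{D\subset A}(-1)^{|A\setminus D|}\log\rho_D,\qquad\text{so that}\quad \kappa^{[2]}_v=\prod_{i\in v}\rho_i\prod_{\{i,j\}\subset v}\frac{\rho_{ij}}{\rho_i\rho_j}.
\]
It is not normalized, so we measure its error by the relative Fisher information $I(\rho_v\,|\,\kappa)=\int|\nabla\log(\rho_v/\kappa)|^2\,d\rho_v$.

There is also a normalized closure. Let $X\sim\rho$, and obtain $(Z_t)_{t\in[0,1]}$ by adding to $tX$ an independent standard Brownian bridge. This is the F\"ollmer process of $\rho$ \cite{Follmer,Lehec}, a diffusion with $Z_0=0$ and $Z_1=X$. Its marginal $Z^v$ is the F\"ollmer process of $\rho_v$, whose drift is
\begin{equation}\label{eq:follmer}
\beta^{i,v}_t=\E\big[\partial_i\log\rho(X)+X_i\,\big|\,Z^v_t\big].
\end{equation}
Let $\rho_v^{[r]}$ be the time-one law of the closure \eqref{eq:closure} of $Z$, with $a^i=0$. It depends only on the marginals $\rho_A$ with $|A|\le r$, and $\rho_v^{[1]}=\kappa_v^{[1]}=\otimes_{i\in v}\rho_i$.

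\begin{theorem}\label{th:poincare}
Let $\rho$ be the law at time one of $dX_t=b(t,X_t)\,dt+dB_t$ in $\R^n$, where $b$ is as in Assumption A and the initial law has Poincar\'e constant at most $L$. The initial coordinates need not be independent. There are $c,C>0$ depending only on $(r,L)$ such that
\[
\avg_{|v|=k}\Big(H\big(\rho_v\,|\,\rho_v^{[r]}\big)+I\big(\rho_v\,|\,\kappa_v^{[r]}\big)\Big)\le Ck\Big(\frac{k\log^2n}{n}\Big)^r,\qquad1\le k\le\frac{cn}{\log^2n}.
\]
\end{theorem}

The proof is given in Section \ref{se:proof:static}. The theorem covers the following measures.
\begin{enumerate}[(a)]
\item Any $\rho=e^{-V}$ whose Poincar\'e constant and $\sup\|\nabla^2V\|_{\mathrm{op}}$ are at most $L$. Take $b=-\nabla V/2$ and start from $\rho$. Invariant measures of non-reversible Lipschitz systems are included in the same way, given a Poincar\'e inequality.
\item The convolution of a standard Gaussian with any measure of Poincar\'e constant at most $L$. By the Kannan--Lov\'asz--Simonovits theorem \cite{BKL}, the latter may be any isotropic log-concave measure.
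\item The law of a Lipschitz system at any time $t\ge1$, uniformly in $t$, provided its Poincar\'e constants stay bounded.
\end{enumerate}
In case (a), the variance of $\log(\rho_v/\kappa_v^{[r]})$ under $\rho_v$ is at most $L\,I(\rho_v\,|\,\kappa_v^{[r]})$. So when the bound vanishes, for most $v$ the density $\rho_v$ equals a constant multiple of $\kappa_v^{[r]}$ up to a factor $1+o(1)$, outside a set of $\rho_v$-measure $o(1)$.

Under the hypotheses of Arnese and Lacker there is no logarithmic loss.

\begin{theorem}\label{th:convex}
Let $\rho$ be a positive $C^2$ density on $\R^n$ with $-\nabla^2\log\rho\ge\alpha I$ and $-\partial_{ii}\log\rho\le\lambda\alpha$ for all $i$, where $\alpha>0$ and $\lambda\ge1$. There are $c,C>0$ depending only on $r$ such that, for $1\le k\le cn/\lambda$,
\begin{align*}
\avg_{|v|=k}H\big(\rho_v\,|\,\rho_v^{[r]}\big)&\le C\lambda^r(k/n)^{r+1}\,\TC(\rho),\\
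\avg_{|v|=k}I\big(\rho_v\,|\,\kappa_v^{[r]}\big)&\le C\lambda^r(k/n)^{r+1}\,I(\rho\,|\,\otimes_{i\in[n]}\rho_i).
\end{align*}
\end{theorem}

Up to the constants, the case $r=1$ is \cite[Theorem 2.2 and Corollary 3.3]{AL}. Recall also that $\TC(\rho)\le(n/2)\log\lambda$, by \cite[Corollary 2.3]{AL}.

The powers of $k$ and $n$ are optimal in all four theorems.

\begin{proposition}\label{pr:sharp}
Let $r+1$ divide $n$. There is a density $\rho$ on $\R^n$ with $\frac12I\le-\nabla^2\log\rho\le\frac32I$ whose F\"ollmer process satisfies Assumption A with $d=L=T=1$, and has a law $P$ with the following properties. Any $r$ particles are independent Brownian motions. For $r<k\le n$ and some $c_r>0$,
\[
\avg_{|v|=k}H\big(P_v\,|\,P_v^{[r]}\big)=\avg_{|v|=k}H\big(\rho_v\,|\,\rho_v^{[r]}\big)\ge c_r\frac{k^{r+1}}{n^r}.
\]
If $k/n^{r/(r+1)}\to\infty$, then $\avg_{|v|=k}\TV(\rho_v,\rho_v^{[r]})\to1$.
\end{proposition}

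The proof is given in Section \ref{se:sharp}. Since $P$ has the same $r$-particle marginals as Wiener measure, no rule based on those marginals can succeed for all Lipschitz systems beyond $k=n^{r/(r+1)}$. We do not know whether the logarithms can be removed from Theorem \ref{th:main} for $r\ge2$, or from Theorem \ref{th:poincare}.

\subsection{A Hoeffding expansion for dependent variables}

Let $X\sim P$ take values in a product of $n$ Polish spaces. Write $\|\cdot\|$ for the norm of $L^2(P)$ and $\Pi_A=\E[\,\cdot\,|\,X_A]$. For $D$ and $S$ disjoint from a base set $O\subset[n]$, define
\[
\Delta^O_D:=\sum_{D'\subset D}(-1)^{|D\setminus D'|}\Pi_{O\cup D'},\qquad R^{O,m}_S:=\Pi_{O\cup S}-\sum_{D\subset S,\ |D|<m}\Delta^O_D.
\]
If $P$ is a product measure, the $\Delta^O_D$ are the orthogonal projections of Hoeffding's decomposition \cite{Hoeffding}. Orthogonality then gives $\avg_{|S|=k}\|R^{\emptyset,m}_Sg\|^2\le(k/n)^m\|g\|^2$. For dependent coordinates the components can be far from orthogonal, but this bound survives.

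Let $\bE_q$ denote expectation over a random set $S$ which contains each index independently with probability $q$. For $0<q\le1/2$ and $\delta\ge0$, we say that $P$ satisfies $\Gap(r,q,\delta)$ if
\begin{equation}\label{ineq:gap}
\|F-\Pi_AF\|^2\le32\,\bE_q\|F-\Pi_{A\cup S}F\|^2+\delta\|F\|_\infty^2
\end{equation}
for all bounded $F$ and all $A$ with $|A|\le r$. Up to the defect $\delta$, this is a spectral gap for the Gibbs sampler which keeps $X_A$ and a random fraction $q$ of the coordinates, and resamples the rest.

\begin{theorem}\label{th:hoeffding}
There are $c,C>0$ depending only on $r$ with the following property. Suppose that $P$ satisfies $\Gap(r,q,\delta)$. Let $m\ge1$, $|O|+m\le r+1$ and $1\le k\le cqn$. Then every $g\in L^2(P)$ satisfies
\begin{equation}\label{ineq:hoeffding}
\avg_{u\subset[n]\setminus O,\ |u|=k}\big\|R^{O,m}_ug\big\|^2\le C\Big(\frac{k}{qn}\Big)^m\Big(\|g\|^2+\sqrt\delta\,n^C\|g\|_{L^4}^2\Big),
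\end{equation}
where the last term is omitted if $\delta=0$. Moreover, let $\phi_k$ be the corresponding average of $\|\Pi_{O\cup u}g\|^2$, and let $\widetilde\phi$ be the polynomial of degree less than $m$ which agrees with $\phi$ at $0,\ldots,m-1$. Then the right-hand side of \eqref{ineq:hoeffding} also bounds $|\phi_k-\widetilde\phi(k)|$.
\end{theorem}

The proof is given in Section \ref{se:proof:hoeffding}. By Lemma \ref{le:SI}, the theorem applies with $\delta=0$ to every spectrally independent measure, on arbitrary state spaces. For diffusions it is essential that a defect is allowed and that only $r$ coordinates are pinned in \eqref{ineq:gap}. Indeed, conditioning on one trajectory can already make the law of the others multimodal.

\subsection{Relation to earlier work}

The rate $k^2/n^2$ for mean field diffusions is due to Lacker \cite{Lacker}, and was extended to non-pairwise interactions in \cite{AL2}. Lacker, Yeung and Zhou \cite{LYZ} treat pairwise interactions with a nonnegative matrix of bounded row sums, with bounds which are informative in the dense regime. Sparse graphs are studied in \cite{LRW} through decay of correlations. For asymmetric spin glass dynamics with i.i.d.\ disorder, Arnese and Hu \cite{AH} obtain the quenched Wasserstein rate $kn^{-1/k}$ for $k\ge3$. These works also identify the one-particle laws, which we do not attempt. Theorem \ref{th:chaos} gives the independence part of propagation of chaos for Lipschitz models of all three kinds.

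Corrections of every order were obtained for exchangeable mean field systems by Duerinckx \cite{Duerinckx}, Hess-Childs and Rowan \cite{HR}, and Bernou and Duerinckx \cite{BD}. They expand in $1/n$ around the mean field limit, and in that setting their rates are faster than \eqref{ineq:main}. To our knowledge, Theorem \ref{th:main} is the first closure result, of any order, for general Lipschitz systems.

The operators $\Delta^\emptyset_D$ were used by Gur, Lifshitz and Liu \cite{GLL} on high-dimensional expanders, where all conditional pair correlations must be small in terms of $n$. Closest to Theorem \ref{th:hoeffding} is the work of Chandrasekaran, Gaitonde, Moitra and Vasilyan \cite{CGMV}. They show that high-degree functions of a spin system decay under random masking, assuming for instance a Poincar\'e inequality under all pinnings. What we need in addition is the explicit form of the approximation, general state spaces, and the weak hypothesis \eqref{ineq:gap}.

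To verify \eqref{ineq:gap} we prove a Shearer inequality on path space. Its proof combines the F\"ollmer drift, as used in \cite{DGW,Lehec}, with a coupling in which only some coordinates are moved. The latter idea appears, for triangular transport maps, in the work of Ascolani, Lavenant and Zanella \cite{ALZ}. See \cite{CS} for another coupling approach to such inequalities.

\section{Proof of Theorem \ref{th:hoeffding}}\label{se:proof:hoeffding}

In this section $c$ and $C$ depend only on $r$ and may change from line to line. We assume $\Gap(r,q,\delta)$ and $q\ge1/n$, since otherwise there is nothing to prove. For bounded $g$, write
\[
[g]^2:=\|g\|^2+\delta n^C\|g\|_\infty^2,
\]
where the exponent may also increase from line to line. We suppress the base set. Thus all sets are subsets of $[n]\setminus O$, and $\Pi_A$, $\Delta_D$, $\Delta^B_D$ stand for $\Pi_{O\cup A}$, $\Delta^O_D$, $\Delta_D^{O\cup B}$. Given $g$ and $m$, put
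\[
G_S=\Pi_Sg=\sum_{D\subset S}\Delta_Dg,\qquad T_S=\sum_{D\subset S,\ |D|<m}\Delta_Dg,\qquad R_S=G_S-T_S.
\]
Since $R_S=0$ for $|S|<m$, the triangle inequality gives the crude bounds
\begin{equation}\label{ineq:crude}
\|R_S\|\le C\binom{|S|}m\|g\|,\qquad\|R_S\|_\infty\le C\binom{|S|}m\|g\|_\infty.
\end{equation}

\subsection{Fourier expansion in the observed set}

Although the coordinates of $X$ are dependent, the indicators of a random set are independent, and we use their orthogonality instead. Any family $(f_S)$ in $L^2(P)$ can be written uniquely as $f_S=\sum_{D\subset S}\eta_D$. For $0<p<1$, define
\begin{equation}\label{eq:hat}
\widehat f_A:=\sum_{D\supset A}p^{|D|}\eta_D=p^{|A|}\,\bE_p\sum_{B\subset A}(-1)^{|A\setminus B|}f_{(S\setminus A)\cup B}.
\end{equation}
The variables $\chi_j=p^{-1}1_{j\in S}-1$ are independent and centered, with variance $\theta:=(1-p)/p$. Substituting $1_{j\in S}=p(1+\chi_j)$ gives $f_S=\sum_A\widehat f_A\prod_{j\in A}\chi_j$. Since $\chi_j=\theta$ when $j\in S$, it follows that
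\begin{equation}\label{eq:parseval}
\bE_p\langle f_S,f'_S\rangle=\sum_A\theta^{|A|}\langle\widehat f_A,\widehat{f'}_A\rangle,\qquad\bE_pf_{S\cup A}=\sum_{B\subset A}\theta^{|B|}\widehat f_B.
\end{equation}
Let $\Gamma^l_A=\sum_{D\supset A,\,|D|=l}\Delta_Dg$, which vanishes for $l<|A|$. Then
\begin{equation}\label{eq:TR}
\widehat T_A=\sum_{l<m}p^l\,\Gamma^l_A,\qquad\widehat R_A=\sum_{l\ge m}p^l\,\Gamma^l_A.
\end{equation}

\begin{proposition}\label{pr:induction}
Let $m\ge0$ and $|O|+m\le r+1$, and let $g$ be bounded. Then
\begin{gather}
\bE_p\|R_S\|^2\le C(p/q)^m[g]^2,\qquad0<p\le cq,\label{ineq:ind1}\\
\sum_{|A|\le m}q^{2m-|A|}\|\Gamma^m_A\|^2\le C[g]^2.\label{ineq:ind2}
\end{gather}
In particular, the terms with $|A|=m$ give $q^m\sum_{|D|=m}\|\Delta_Dg\|^2\le C[g]^2$.
\end{proposition}

\begin{proof}
We argue by induction on $m$, simultaneously for all $O$ and $g$. The case $m=0$ is trivial. Let $m\ge1$ and $0<p\le q$, and set
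\[
\epsilon=p/q,\qquad e=\bE_p\|R_S\|^2,\qquad N_l=q^{-l}\sum_{|A|=l}\|\widehat R_A\|^2.
\]
For a family $F=(F_A)_{|A|<m}$, let $\|F\|_*^2=\sum_{|A|<m}q^{-|A|}\|F_A\|^2$. Thus $\|\widehat R\|_*^2=\sum_{l<m}N_l$. The goal is to show that $\|\widehat R\|_*\le C\epsilon^m[g]$.

\emph{Step 1: Preliminary bounds.} Since $\theta\ge1/(2p)$, \eqref{eq:parseval} gives $e\ge\sum_l(2\epsilon)^{-l}N_l$. Hence
\begin{equation}\label{ineq:tail}
\sum_{l\ge m}2^lN_l\le(4\epsilon)^me\qquad\text{if }\epsilon\le1/4.
\end{equation}
Next, $\Pi_SR_S=R_S$ implies $\|R_S\|^2=\langle R_S,g-T_S\rangle$. By \eqref{eq:parseval} and \eqref{eq:TR},
\[
e=\langle\widehat R_\emptyset,g\rangle-\sum_{l<m}\ \sum_{|A|\le l}\theta^{|A|}p^l\langle\widehat R_A,\Gamma^l_A\rangle.
\]
Here $\theta^{|A|}p^l\le q^{l-|A|}$. Cauchy--Schwarz and \eqref{ineq:ind2} at the orders $l<m$ yield
\begin{equation}\label{ineq:e}
e\le C[g]\,\|\widehat R\|_*.
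\end{equation}
Finally, \eqref{ineq:crude} and the second formula in \eqref{eq:hat} give, for $|A|<m$,
\begin{equation}\label{ineq:sup}
\|\widehat R_A\|_\infty\le C\|g\|_\infty\sum_{|D|=m}p^{|A|+|D\setminus A|}\le C\epsilon^mn^m\|g\|_\infty.
\end{equation}

\emph{Step 2: The gap moves the problem to higher levels.} Write $R_S=\sum_{D\subset S}\eta_D$ and fix $A$ with $|A|<m$. Define
\[
f_S=\sum_{D\subset S\setminus A}q^{-|D|}p^{|A\cup D|}\eta_{A\cup D}.
\]
Then $\Pi_{A\cup S}f_S=f_S$. For $B$ disjoint from $A$, the coefficient \eqref{eq:hat} of $f$ at $B$, computed with parameter $q$, is $\widehat R_{A\cup B}$. The other coefficients vanish. Hence, by \eqref{eq:parseval} with parameter $q$,
\[
\bE_q\|\widehat R_A-\Pi_{A\cup S}\widehat R_A\|^2\le\bE_q\|\widehat R_A-f_S\|^2\le\sum_{B\supsetneq A}q^{-|B\setminus A|}\|\widehat R_B\|^2.
\]
Since $|O\cup A|\le r$, we may apply \eqref{ineq:gap} to $\widehat R_A$. Multiply by $q^{-l}$, sum over $|A|=l$, and use \eqref{ineq:sup} and $q\ge1/n$ for the defect. For $l<m$ we obtain
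\[
N_l\le q^{-l}\sum_{|A|=l}\|\Pi_A\widehat R_A\|^2+32\sum_{j>l}\binom jlN_j+C\epsilon^{2m}[g]^2.
\]
Use this successively for $l=m-1,\ldots,0$, together with \eqref{ineq:tail}. For $\epsilon\le1/4$ it gives
\begin{equation}\label{ineq:step2}
\|\widehat R\|_*^2\le C\Big(\big\|(\Pi_A\widehat R_A)_A\big\|_*^2+\epsilon^me+\epsilon^{2m}[g]^2\Big).
\end{equation}

\emph{Step 3: The terms $\Pi_A\widehat R_A$.} On families indexed by $|A|<m$, define
\[
(\mathcal L_pF)_A=\sum_{B\subsetneq A}(1-p)^{|B|}p^{|A\setminus B|}\Delta^B_{A\setminus B}F_B,\qquad(\mathcal K_pF)_A=(1-p)^{|A|}\Pi_AF_A+(\mathcal L_pF)_A.
\]
The induction hypothesis, with base set $O\cup B$ and order $l$, gives for all $p\le q$
\begin{equation}\label{ineq:L}
\begin{split}
\|\mathcal L_pF\|_*^2&\le2^m\sum_{|B|<m}q^{-|B|}\sum_{1\le l<m-|B|}\epsilon^{2l}q^l\sum_{|D|=l,\ D\cap B=\emptyset}\|\Delta^B_DF_B\|^2\\
&\le C\epsilon^2\Big(\|F\|_*^2+\delta n^C\max_B\|F_B\|_\infty^2\Big).
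\end{split}
\end{equation}
The tower property and \eqref{eq:parseval} give, for every set $A'$,
\[
\Pi_{A'}g=\Pi_{A'}\bE_pG_{S\cup A'}=\sum_{B\subset A'}\theta^{|B|}\Pi_{A'}\widehat G_B.
\]
The alternating sum over $A'\subset A$ is $\Delta_Ag=\sum_{B\subset A}\theta^{|B|}\Delta^B_{A\setminus B}\widehat G_B$. Multiplied by $p^{|A|}$, this reads $p^{|A|}\Delta_Ag=(\mathcal K_p\widehat G)_A$. Therefore
\[
\pi(p):=\mathcal K_p\widehat R=\big(p^{|A|}\Delta_Ag\big)_A-\mathcal K_p\widehat T.
\]
By \eqref{eq:TR}, the first expression shows that $\pi$ is a polynomial in $p$ divisible by $p^m$, and the second shows that its degree is at most $2m$.

The second expression also shows that $\|\pi(p)\|_*\le C[g]$ for all $p\le q$. Indeed, the induction hypothesis bounds the norms of $(p^{|A|}\Delta_Ag)_A$ and of $\widehat T$ by $C[g]$. Then \eqref{ineq:L} and $\|\widehat T_B\|_\infty\le Cn^m\|g\|_\infty$ give the same bound for $\mathcal L_p\widehat T$. By interpolation at $2m+1$ equally spaced points of $[0,q]$, the coefficient of $p^j$ in $\pi$ has norm at most $Cq^{-j}[g]$. Only the powers $m\le j\le2m$ occur, so $\|\pi(p)\|_*\le C\epsilon^m[g]$.

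Now $(1-p)^{|A|}\Pi_A\widehat R_A=\pi(p)_A-(\mathcal L_p\widehat R)_A$. With \eqref{ineq:L} and \eqref{ineq:sup}, we conclude that
\begin{equation}\label{ineq:step3}
\big\|(\Pi_A\widehat R_A)_A\big\|_*^2\le C\epsilon^{2m}[g]^2+C\epsilon^2\|\widehat R\|_*^2.
\end{equation}

\emph{Step 4: Conclusion.} Insert \eqref{ineq:step3} and \eqref{ineq:e} into \eqref{ineq:step2}. For $\epsilon\le c$ the term $C\epsilon^2\|\widehat R\|_*^2$ can be absorbed, which leaves
\[
\|\widehat R\|_*^2\le C\epsilon^m[g]\,\|\widehat R\|_*+C\epsilon^{2m}[g]^2.
\]
Thus $\|\widehat R\|_*\le C\epsilon^m[g]$, and \eqref{ineq:e} proves \eqref{ineq:ind1}. Using \eqref{ineq:tail} for $N_m$, we get
\[
\sum_{|A|\le m}q^{-|A|}\|\widehat R_A\|^2\le C\epsilon^{2m}[g]^2.
\]
Divide by $\epsilon^{2m}$ and let $p\to0$. Since $\epsilon^{-m}\widehat R_A\to q^m\Gamma^m_A$, this proves \eqref{ineq:ind2}.
\end{proof}

\subsection{Completing the proof}

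Let $e_k$ be the left-hand side of \eqref{ineq:hoeffding}, and suppose first that $g$ is bounded. As $1\le k\le cqn$, we may assume that $qn$ is large, and that $n':=n-|O|\ge n/2$.

For $j=1,\ldots,m$, apply \eqref{ineq:ind1} with $p=8^jk/n'$. By Chebyshev's inequality, $|S|$ lies in $[\frac128^jk,\frac328^jk]$ with probability at least $1/2$. This interval therefore contains an integer $s_j$ with $e_{s_j}\le C(k/(qn))^m[g]^2$. For a fixed set $u$ of size $k$, the function
\[
s\mapsto\avg_{S\supset u,\ |S|=s}\Pi_uR_S=\Pi_ug-\Pi_u\avg_{S\supset u,\ |S|=s}T_S
\]
is a polynomial of degree less than $m$, and its value at $s=k$ is $R_u$. Lagrange's formula expresses this value through the values at $s_1,\ldots,s_m$. The weights are bounded by $C$, since the $s_j$ are $k$-separated and at most $Ck$. Jensen's inequality now gives
\[
e_k\le C\sum_{j=1}^me_{s_j}\le C(k/(qn))^m[g]^2.
\]

If $\delta=0$, \eqref{ineq:hoeffding} follows by density. If $\delta>0$, split $g\in L^4$ according to whether $|g|$ exceeds $\delta^{-1/4}\|g\|_{L^4}$. The estimate just proved applies to the bounded part. The other part has squared $L^2$ norm at most $\sqrt\delta\|g\|_{L^4}^2$, and we apply \eqref{ineq:crude} to it, using $k^{2m}\le(k/(qn))^mn^{2m}$. This proves \eqref{ineq:hoeffding}.

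For the last assertion, let $M$ be the final factor in \eqref{ineq:hoeffding}. The quantity
\[
\psi_k:=\phi_k-e_k=\avg_{|u|=k}\big(2\langle g,T_u\rangle-\|T_u\|^2\big)
\]
is a polynomial in $k$ of degree less than $2m$, say $\psi_k=\sum_j\gamma_j\binom kj$. It is bounded by $CM$ at the integers of $[0,cqn]$. Interpolating at $2m$ of these integers, with spacing of order $qn$, gives $|\gamma_j|\le CM(qn)^{-j}$. Since $\psi_k=\phi_k$ for $k<m$, we have $\widetilde\phi(k)=\sum_{j<m}\gamma_j\binom kj$. Hence
\[
|\phi_k-\widetilde\phi(k)|\le e_k+\sum_{m\le j<2m}|\gamma_j|k^j\le C(k/(qn))^mM.
\]
This completes the proof. \hfill\qedsymbol

\subsection{Two criteria for the gap}

The first criterion is spectral independence, and its proof is the usual local-to-global argument \cite{ALO}.

\begin{lemma}\label{le:SI}
Let $\lambda\ge1$. Suppose that $\sum_{j\notin A}\|\Pi_{A\cup\{j\}}F-\Pi_AF\|^2\le\lambda\|F-\Pi_AF\|^2$ for all $A\subset[n]$ and $F\in L^2(P)$. Then $\Gap(r,1/(2\lambda),0)$ holds for every $r$.
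\end{lemma}

\begin{proof}
The polynomial $V(p)=\bE_p\|F-\Pi_{A\cup S}F\|^2$ satisfies
\[
-(1-p)V'(p)=\bE_p\sum_{j\notin A\cup S}\|\Pi_{A\cup S\cup\{j\}}F-\Pi_{A\cup S}F\|^2\le\lambda V(p).
\]
Thus $V(q)\ge(1-q)^\lambda V(0)\ge V(0)/2$ for $q=1/(2\lambda)$.
\end{proof}

The second is a Cheeger inequality, in the style of \cite{LS}, which ignores small sets.

\begin{lemma}\label{le:cheeger}
Let $\delta>0$. Suppose that for each $A$ with $|A|\le r$ there is a probability measure $\nu$ on the coordinates outside $A$ such that
\begin{equation}\label{ineq:criterion}
\bE_q\,\TV\big(Q_{A\cup S},\,Q_A\otimes\nu_{S\setminus A}\big)\le1/8
\end{equation}
for every probability measure $Q\le P/\delta$. Then $\Gap(r,q,16\delta)$ holds for $P$. It also holds for the law of $(f_i(X_i))_{i\in[n]}$, for any Borel maps $f_i$ into Polish spaces.
\end{lemma}

\begin{proof}
The hypothesis passes to coordinatewise images, by lifting densities and data processing. So it suffices to treat $P$. Let $X'$ be a conditionally independent copy of $X$ given $(S,X_{A\cup S})$. The pair $(X,X')$ is exchangeable, $X_A=X'_A$, and
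\[
\mathcal E(F):=\E|F(X)-F(X')|^2=2\,\bE_q\|F-\Pi_{A\cup S}F\|^2.
\]
Let $E$ be an event with $\Pi_A1_E\le1/2$. We claim that
\begin{equation}\label{ineq:conductance}
P(E)\le4\,\PP(X\in E,\,X'\notin E)+\delta.
\end{equation}
We may assume $P(E)\ge\delta$. Let $Q$ and $Q'$ have densities $1_E/P(E)$ and $\Pi_A1_E/P(E)$ with respect to $P$. Both are at most $P/\delta$, and $Q_A=Q'_A$. So \eqref{ineq:criterion} gives $\bE_q\TV(Q_{A\cup S},Q'_{A\cup S})\le1/4$, and
\[
\PP(X'\in E\,|\,X\in E)=\bE_q\int\Pi_{A\cup S}1_E\,dQ\le\frac14+\frac{\langle1_E,\Pi_A1_E\rangle}{P(E)}\le\frac34.
\]
This proves \eqref{ineq:conductance}.

Let $M$ be a conditional median of $F$ given $X_A$, and let $f$ be either of $f_\pm=(F-M)_\pm$. Apply \eqref{ineq:conductance} to $E=\{f^2>t\}$ and integrate over $0<t<4\|F\|_\infty^2$:
\[
\|f\|^2\le2\,\E|f(X)^2-f(X')^2|+4\delta\|F\|_\infty^2\le4\|f\|\sqrt{\mathcal E(f)}+4\delta\|F\|_\infty^2.
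\]
Hence $\|f\|^2\le16\,\mathcal E(f)+8\delta\|F\|_\infty^2$. Add the two inequalities, and use $\mathcal E(f_+)+\mathcal E(f_-)\le\mathcal E(F)$ and $\|F-\Pi_AF\|\le\|F-M\|$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:chaos}}\label{se:proof:main}

In this section constants may depend on $(r,d,L,T)$. We write $Q^0$ for the time-zero marginal of a law $Q$ on path space, and we often omit the time argument of $b$. We use two standard consequences of Girsanov's theorem \cite{Follmer,Leonard,Lehec,Lacker}. They hold under (i) and (ii), for any initial law.
\begin{enumerate}
\item[(G1)] If $H(Q\,|\,P)<\infty$, then $Q$ is the law of a weak solution $X'$ of \eqref{eq:SDE} with an additional progressively measurable drift $h$, and $H(Q\,|\,P)=H(Q^0\,|\,P^0)+\frac12\E\int_0^T|h_t|^2dt$.
\item[(G2)] If $Y$ solves \eqref{eq:SDE} with an additional progressively measurable drift $u$, on any filtered space, then $H(\Law(Y)\,|\,P)\le H(\Law(Y_0)\,|\,P^0)+\frac12\E\int_0^T|u_t|^2dt$.
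\end{enumerate}

\subsection{A Shearer inequality on path space}

\begin{lemma}\label{le:shearer}
Let Assumption A hold, and let $H(Q\,|\,P)<\infty$. The process $X'$ of (G1) can be coupled with $X\sim P$ so that
\begin{equation}\label{ineq:T2}
\E\sup_{t\le T}|X'_t-X_t|^2\le C\,H(Q\,|\,P).
\end{equation}
Moreover, if a random set $U$ contains each index with probability at most $p$, then
\begin{equation}\label{ineq:shearer}
\bE\,H(Q_U\,|\,P_U)\le Cp\,H(Q\,|\,P).
\end{equation}
\end{lemma}

\begin{proof}
We couple the initial positions one at a time, following Marton \cite{Marton}. Given the pairs $(X_0^j,X_0'^j)_{j<i}$, let $\nu_i$ be the conditional law of $X_0'^i$ given $(X_0'^j)_{j<i}$ under $Q^0$. Draw $(X_0^i,X_0'^i)$ from a $W_2$-optimal coupling of $\mu_i$ and $\nu_i$. Then $X_0\sim P^0$ and $X_0'\sim Q^0$. With $z_i=\E H(\nu_i\,|\,\mu_i)$, the chain rule and (iii) give
\[
\sum_iz_i=H(Q^0\,|\,P^0),\qquad\E|X_0'-X_0|^2\le L\sum_iz_i.
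\]
Realize this coupling by sampling $X_0$ given $X_0'$ with independent randomness. Let $X$ solve \eqref{eq:SDE} from $X_0$, with the Brownian motion that drives $X'$. The difference $\xi=X'-X$ is absolutely continuous, and $\frac d{dt}|\xi|^2\le(4L+1)|\xi|^2+|h|^2$. Gronwall's inequality gives \eqref{ineq:T2}, as in \cite{DGW}.

Fix $v\subset[n]$, and let $Y^i=X'^i$ for $i\in v$ and $Y^i=X^i$ for $i\notin v$. By the chain rule and convexity of entropy, $H(\Law(Y_0)\,|\,P^0)\le\sum_{i\in v}z_i$. The process $Y$ solves \eqref{eq:SDE} with the additional drift
\[
u=1_v\,\zeta+b(X)-b(Y),\qquad\zeta:=h+b(X')-b(X),
\]
where $1_v$ sets the coordinates outside $v$ to zero. Note that $|b(X)-b(Y)|\le L|1_v\xi|$. Since $Y^v\sim Q_v$, data processing and (G2) give
\[
H(Q_v\,|\,P_v)\le\sum_{i\in v}\Big(z_i+\E\int_0^T\big(|\zeta^i_t|^2+L^2|\xi^i_t|^2\big)\,dt\Big).
\]
The summands do not depend on $v$. Their sum over $i\in[n]$ is at most $CH(Q\,|\,P)$, because $|\zeta|\le|h|+L|\xi|$. Averaging over $v=U$ proves \eqref{ineq:shearer}.
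\end{proof}

By \eqref{ineq:T2} and the Bobkov--G\"otze theorem \cite{BG}, every $1$-Lipschitz real function of $X_t$ is subgaussian around its mean, with a constant $C$. We next show that a few particles can be detached from the others at a bounded cost in entropy.

\begin{lemma}\label{le:cavity}
Let Assumption A hold, and let $|A|\le r$. There is a product $\overline P=\overline P_A\otimes\nu$, where $\nu$ is the law of a system indexed by $[n]\setminus A$ which satisfies Assumption A, such that
\begin{equation}\label{ineq:cavity}
H(Q\,|\,\overline P)\le C\big(1+H(Q\,|\,P)\big)\qquad\text{for all }Q.
\end{equation}
Moreover, $g^i_t:=b^i(t,X_t)-\beta^{i,\{i\}}_t$ satisfies $\|g_t^i\|\le C\ell_i$ and $\|g_t^i\|_{L^4}\le C\ell_i\sqrt n$.
\end{lemma}

\begin{proof}
Let $\overline P$ be the law of \eqref{eq:SDE}, with the same initial law, when $b$ is replaced by
\[
\bar b^i(t,x)=\E\,b^i(t,X_t)\quad(i\in A),\qquad\bar b^j(t,x)=b^j\big(t,\E X_t^A,x^{[n]\setminus A}\big)\quad(j\notin A).
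\]
This drift is $L$-Lipschitz, and $\overline P$ has the stated product form. By concentration,
\[
\E|(b-\bar b)(X_t)|^2\le\sum_{i\in A}\Big(\E|b^i(X_t)-\E b^i(X_t)|^2+L^2\,\E|X_t^i-\E X^i_t|^2\Big)\le C.
\]
As $b-\bar b$ is $2L$-Lipschitz, \eqref{ineq:T2} gives $\E|(b-\bar b)(X'_t)|^2\le C(1+H(Q\,|\,P))$. The process $X'$ solves the equation defining $\overline P$ with the additional drift $h+(b-\bar b)(X')$. So (G1) and (G2) prove \eqref{ineq:cavity}.

For the second claim we may assume $\ell_i>0$. Take $A=\{i\}$ and $f(x^i)=\int b^i(t,x^i,y_t)\,\nu(dy)$. Concentration for $\nu$, applied conditionally on the $i$th path, gives
\[
\int\exp\Big(\frac{|b^i(t,x_t)-f(x^i_t)|^2}{C\ell_i^2}\Big)\,\overline P(dx)\le2.
\]
The variational formula for entropy and \eqref{ineq:cavity} with $Q=P$ then yield
\[
\|g^i_t\|^2\le\E|b^i(t,X_t)-f(X_t^i)|^2\le C\ell_i^2\big(\log2+H(P\,|\,\overline P)\big)\le C\ell_i^2.
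\]
Finally, $b^i(t,X_t)$ differs by at most $\ell_i|X_t-\E X_t|$ from a function of $X_t^i$. Concentration of the coordinates gives the $L^4$ bound.
\end{proof}

\subsection{The error of the closure}

By Girsanov's theorem $P$ is equivalent to the product law obtained by setting $b=0$. So $P_v$ is equivalent to $\otimes_{i\in v}P_i$, as stated in Section \ref{se:diffusions}. The densities of $P_v$ and $P_v^{[r]}$ with respect to $\otimes_{i\in v}P_i$ are both stochastic exponentials. The difference of their $i$th drifts at time $t$ is
\[
\sum_{A:\,i\in A\subset v,\ |A|>r}F_t^{i,A}=R^{\{i\},r}_{v\setminus\{i\}}\,b^i(t,X_t)=R^{\{i\},r}_{v\setminus\{i\}}\,g_t^i.
\]
Here the operators are those of the law of the paths on $[0,t]$, and we used that $R^{\{i\},r}_u$ annihilates functions of the $i$th path. This difference is square-integrable, so the stochastic integral in $\log(dP_v/dP_v^{[r]})$ has mean zero under $P_v$. Thus $H(P_v\,|\,P_v^{[r]})$ is half the expected energy of the difference. Averaging over $v$ gives
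\begin{equation}\label{eq:error}
\avg_{|v|=k}H\big(P_v\,|\,P_v^{[r]}\big)=\frac{k}{2n}\sum_{i=1}^n\int_0^T\avg_{u\subset[n]\setminus\{i\},\ |u|=k-1}\big\|R_u^{\{i\},r}g_t^i\big\|^2\,dt.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\delta=n^{-K}$, with $K$ depending only on $r$. Fix $A$ with $|A|\le r$, take $\nu$ from Lemma \ref{le:cavity}, and let $Q\le P/\delta$. Write $Q^x$ for the conditional law under $Q$ of the paths outside $A$, given that the paths in $A$ equal $x$. Since $H(Q\,|\,P)\le K\log n$, the chain rule and \eqref{ineq:cavity} give
\[
\int H(Q^x\,|\,\nu)\,Q_A(dx)\le H(Q\,|\,\overline P)\le C\log n.
\]
Apply \eqref{ineq:shearer} to the system $\nu$ and the measure $Q^x$, and integrate in $x$:
\[
\bE_q\,H\big(Q_{A\cup S}\,|\,Q_A\otimes\nu_{S\setminus A}\big)\le Cq\log n.
\]
By Pinsker's inequality, \eqref{ineq:criterion} holds with $q=c/\log n$. By Lemma \ref{le:cheeger}, the law of the paths on $[0,t]$ satisfies $\Gap(r,q,16\delta)$ for each $t\le T$.

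The case $k=1$ is trivial. For $k\ge2$, apply Theorem \ref{th:hoeffding} to each component of $g_t^i$, with $O=\{i\}$, $m=r$ and sets of size $k-1$. If $K$ is large enough, Lemma \ref{le:cavity} bounds the final factor in \eqref{ineq:hoeffding} by $C\ell_i^2$. The integrand in \eqref{eq:error} is therefore at most $C\ell_i^2(k\log n/n)^r$, which proves \eqref{ineq:main}.

For the second assertion, let $\phi^{i,t}$ be the sequence which Theorem \ref{th:hoeffding} associates with $g_t^i$, summed over components. Since $\Pi_{\{i\}}g_t^i=0$, the case $r=1$ of \eqref{eq:error} reads
\[
\tau_k=\frac k{2n}\sum_{i=1}^n\int_0^T\phi^{i,t}_{k-1}\,dt.
\]
Replacing each $\phi^{i,t}$ by its interpolant of degree less than $r$ changes this by at most the right-hand side of \eqref{ineq:main}. The result is a polynomial in $k$ of degree at most $r$ which agrees with $\tau_k$ at $k=0,\ldots,r$, where $\tau_0=\tau_1=0$. By Newton's formula it equals $\sum_{j=2}^r\binom kjI_j$.
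\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chaos}]
Lemma \ref{le:cavity} and \eqref{eq:error}, with $r=1$ and $k=n$, give $\TC(P)\le C\sigma^2$. Writing $I(\cdot\,;\cdot)$ for mutual information, the chain rule gives
\[
\TC(P_v)=\sum_{i\in v}I\big(X^i;X^{v\cap[i-1]}\big).
\]
The inequality \eqref{ineq:shearer} also holds for any marginal of $P$, because a measure on a subset of the coordinates can be extended by the conditional law under $P$ without changing its relative entropy. Apply it to $P_{[i-1]}$ and the conditional law of $X^{[i-1]}$ given $X^i$, with $U=v\cap[i-1]$. Given $i\in v$, this set contains each index with probability at most $(k-1)/(n-1)$. Since $i\in v$ with probability $k/n$,
\[
\avg_{|v|=k}\TC(P_v)\le C\,\frac kn\,\frac{k-1}{n-1}\sum_{i=1}^nI\big(X^i;X^{[i-1]}\big)=C\,\frac{k(k-1)}{n(n-1)}\,\TC(P).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{th:poincare} and \ref{th:convex}}\label{se:proof:static}

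Both theorems follow from Theorem \ref{th:hoeffding} through two identities. First, for $s_i=\partial_i\log\rho$ and $i\in D$ we have $\partial_i\log\rho_D=\Pi_Ds_i$. Hence $\partial_i\log(\rho_v/\kappa_v^{[r]})=R^{\{i\},r}_{v\setminus\{i\}}s_i$, and
\begin{equation}\label{eq:fisher}
\avg_{|v|=k}I\big(\rho_v\,|\,\kappa_v^{[r]}\big)=\frac kn\sum_{i=1}^n\ \avg_{u\subset[n]\setminus\{i\},\ |u|=k-1}\big\|R_u^{\{i\},r}(s_i-\Pi_{\{i\}}s_i)\big\|^2.
\end{equation}
Second, the derivation of \eqref{eq:error} applies to the F\"ollmer process $Z$, with $T=1$ and $g_t^i=\beta_t^{i,[n]}-\beta_t^{i,\{i\}}$. By \eqref{eq:follmer}, the operators there can be taken to be those of $\Law(Z_t)$. By data processing, the right-hand side of \eqref{eq:error} bounds $\avg_{|v|=k}H(\rho_v\,|\,\rho_v^{[r]})$. For $r=1$ equality holds, since the likelihood ratio depends only on $Z_1$. In particular,
\begin{equation}\label{eq:TCfollmer}
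\TC(\rho)=\frac12\sum_{i=1}^n\int_0^1\|g_t^i\|^2\,dt.
\end{equation}

\subsection{Proof of Theorem \ref{th:convex}}

The hypotheses pass to all conditional laws of $\rho$. So \cite[Lemma 3.1]{AL}, which rests on \cite{ALZ}, gives the hypothesis of Lemma \ref{le:SI}. For $0<t<1$, the law of $Z_t$ is a dilation of $\rho*N(0,sI)$ with $s=(1-t)/t$. This convolution satisfies our two Hessian bounds with constants $\alpha/(1+\alpha s)$ and $\lambda\alpha/(1+\lambda\alpha s)$, as shown in the proof of \cite[Theorem 2.2]{AL}. The ratio of these is at most $\lambda$. Thus $\rho$ and each $\Law(Z_t)$ satisfy $\Gap(r,1/(2\lambda),0)$.

Apply Theorem \ref{th:hoeffding} to the terms of \eqref{eq:error} and \eqref{eq:fisher}. The claims follow from \eqref{eq:TCfollmer} and the identity $\sum_i\|s_i-\Pi_{\{i\}}s_i\|^2=I(\rho\,|\,\otimes_i\rho_i)$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{th:poincare}}

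Constants now depend on $(r,L)$. Give each particle a second coordinate, which is an independent Brownian motion started at zero. The enlarged system still has an $L$-Lipschitz drift and an initial law of Poincar\'e constant at most $L$. Denote it by $X$, its drift by $b$, and its path law by $P$. Its time-one law $\varrho$ on $(\R^2)^n$ is the product of $\rho$ and a standard Gaussian. Both $\rho$ and $\Law(Z_t)$ are coordinatewise images of $\varrho$, the latter under $(x,y)\mapsto tx+\sqrt{t(1-t)}\,y$. We will verify the hypothesis of Lemma \ref{le:cheeger} for $\varrho$.

\emph{Step 1: Moments.} The flow of a Lipschitz drift preserves the Poincar\'e inequality over unit time, up to the value of the constant, by the usual gradient bound for its semigroup. So the coordinates of $X_1$ have fourth central moments at most $C$.

By Girsanov's theorem $\varrho$ has a positive density. We bound its score by a shift argument, as in \cite{Wang}. For a unit vector $e$ and $|\eta|\le1$, the process $X_t+\eta te$ solves the equation with an additional drift bounded by $(1+L)|\eta|$. Hence $\E f(X_1)=\E[f(X_1+\eta e)M_\eta]$, for a stochastic exponential with $\|M_\eta-1\|_{L^4}\le C|\eta|$. Letting $\eta\to0$ gives
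\[
\Big|\int\partial_ef\,d\varrho\Big|\le C\|f\|_{L^{4/3}(\varrho)},\qquad f\in C_c^\infty.
\]
By duality, $\varrho$ is weakly differentiable and $\|\partial_e\log\varrho\|_{L^4(\varrho)}\le C$. In view of \eqref{eq:follmer}, the functions $s_i$ and $g_t^i$ have $L^4$ norms at most $C$.

\emph{Step 2: A Shearer inequality in total variation.} We claim that every probability measure $\mu$ satisfies
\begin{equation}\label{ineq:TVshearer}
\bE_q\,\TV(\mu_S,\varrho_S)\le C\sqrt q\,\big(1+H(\mu\,|\,\varrho)\big).
\end{equation}
Assume that $H:=H(\mu\,|\,\varrho)$ is finite. Let $Q$ have density $(d\mu/d\varrho)(x_1)$ with respect to $P$, so that $H(Q\,|\,P)=H$. Take $X'$ and $h$ from (G1).

The Poincar\'e inequality implies $\int e^{cf}dP^0\le C$ for centered $1$-Lipschitz $f$ \cite{GM}. By the variational formula for entropy, $W_1(Q^0,P^0)\le C(1+H)$. Couple $X_0$ and $X_0'$ optimally for $W_1$, drive both processes by the same Brownian motion, and set $\xi=X'-X$. Then $|\dot\xi|\le L|\xi|+|h|$, and so
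\[
\int_0^1\big(|\xi_t|^2+|\dot\xi_t|^2\big)\,dt\le C\Big(|\xi_0|^2+\int_0^1|h_t|^2\,dt\Big).
\]
For a fixed set $S$, let $Y_t=X_t+t\,1_S\xi_t$. Then $Y_0=X_0$ and $Y_1^S\sim\mu_S$. The process $Y$ solves the equation with the additional drift $u=1_S(\xi+t\dot\xi)+b(X)-b(Y)$, which satisfies
\[
|u|^2\le C\sum_{i\in S}\big(|\xi^i|^2+|\dot\xi^i|^2\big).
\]
Apply (G2) and Pinsker's inequality conditionally on $\mathcal F_0=\sigma(X_0,X_0')$. Averaging over $S$ with Jensen's inequality gives
\[
\bE_q\,\TV(\mu_S,\varrho_S)\le C\sqrt q\ \E\Big[\Big(|\xi_0|^2+\E\Big[\int_0^1|h_t|^2dt\,\Big|\,\mathcal F_0\Big]\Big)^{1/2}\Big]\le C\sqrt q\,\big(\E|\xi_0|+\sqrt{2H}\big).
\]
This proves \eqref{ineq:TVshearer}. As in the proof of Theorem \ref{th:chaos}, the inequality passes to marginals of $\varrho$.

\emph{Step 3: Pinning a few coordinates.} Let $\delta=n^{-K}$, $Q\le\varrho/\delta$, $|A|\le r$ and $\nu=\varrho_{[n]\setminus A}$. With $Q^x$ the conditional law given the coordinates in $A$, we claim that
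\begin{equation}\label{ineq:pin}
\int H(Q^x\,|\,\nu)\,Q_A(dx)\le C\log n.
\end{equation}
This is clear if $A$ is empty. Otherwise let $N=2|A|$, and let $w$ be the conditional density under $\varrho$ of the coordinates in $A$ given the others. The Gagliardo--Nirenberg inequality states that $\int f^{1+2/N}\le C\int|\nabla\sqrt f|^2$ for probability densities $f$ on $\R^N$. Applying it to $w$ and using Step 1 gives $\int w^{2/N}d\varrho\le C$.

Let $\omega$ be the probability density on $\R^N$ proportional to $(1+|x-\E X_1^A|^2)^{-N}$. Step 1 also gives $\int\omega^{-1/N}d\varrho\le C$. By Jensen's inequality and $Q\le\varrho/\delta$,
\[
H(Q\,|\,\omega\otimes\nu)=H(Q\,|\,\varrho)+\int\log w\,dQ-\int\log\omega\,dQ\le\Big(1+\frac N2+N\Big)\log\frac C\delta.
\]
The chain rule now proves \eqref{ineq:pin}.

\emph{Step 4: Conclusion.} Apply \eqref{ineq:TVshearer} to $\nu$ and $Q^x$, and integrate in $x$. By \eqref{ineq:pin}, the left-hand side of \eqref{ineq:criterion} is at most $C\sqrt q\log n$. By Lemma \ref{le:cheeger}, $\rho$ and each $\Law(Z_t)$ satisfy $\Gap(r,q,16\delta)$ with $q=c/\log^2n$. Choose $K$ large in terms of $r$, and apply Theorem \ref{th:hoeffding} with the moment bounds of Step 1. Each average over $u$ in \eqref{eq:error} and \eqref{eq:fisher} is then at most $C(k\log^2n/n)^r$, which proves the theorem. \hfill\qedsymbol

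\section{Proof of Proposition \ref{pr:sharp}}\label{se:sharp}

Let $m=r+1$, let $\gamma_m$ be the standard Gaussian measure on $\R^m$, and set
\[
f_t(x)=1+\eta\,e^{-m(1-t)/2}\prod_{j=1}^m\sin x_j,\qquad t\in[0,1].
\]
Choose $\eta\in(0,1/2)$, depending only on $r$, so small that $\|\nabla^2\log f_t\|_{\mathrm{op}}\le1/2$ for all $t$. Partition $[n]$ into blocks of size $m$, and let $\rho$ be the product over the blocks of the probability measure $f_1\gamma_m$. The Hessian bounds on $\rho$ follow. Since $f_t$ solves the backward heat equation, the F\"ollmer drift in each block is $\nabla\log f_t$. So Assumption A holds.

Integrating out any one coordinate of $f_1\gamma_m$ leaves $\gamma_{m-1}$. Hence all $r$-dimensional marginals of $\rho$ are standard Gaussian, $P_v^{[r]}$ is Wiener measure, and $\rho_v^{[r]}=\kappa_v^{[r]}=\gamma_k$ for $|v|=k$. If $N_v$ is the number of blocks contained in $v$, then
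\[
H\big(P_v\,|\,P_v^{[r]}\big)=H\big(\rho_v\,|\,\rho_v^{[r]}\big)=N_v\,H(f_1\gamma_m\,|\,\gamma_m),
\]
and similarly for the Fisher information. For $k\ge m$,
\[
\avg_{|v|=k}N_v=\frac nm\binom km\Big/\binom nm\ge c_r\frac{k^{r+1}}{n^r}.
\]
This proves the lower bound.

The events that two distinct blocks lie in $v$ are negatively correlated, so the variance of $N_v$ is at most its mean. If $k/n^{r/(r+1)}\to\infty$, it follows that $N_v\to\infty$ in probability. The Hellinger affinity of $\rho_v$ and $\gamma_k$ is $(\int\sqrt{f_1}\,d\gamma_m)^{N_v}$, which then tends to zero in probability. Therefore $\avg_{|v|=k}\TV(\rho_v,\gamma_k)\to1$. \hfill\qedsymbol

\end{document}
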